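\documentclass[english]{amsart}
\usepackage{babel,amsmath,amssymb}
\newcommand\bQ{{\mathbb Q}}
\newcommand\bR{{\mathbb R}}
\newcommand\bC{{\mathbb C}}
\newcommand\sC{{\mathcal C}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{can}[theorem]{Conventions and Notations}

\title{Algebraic reductions of hyperk\"ahler manifolds via the Hodge group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a hyperk\"ahler manifold of dimension $2n$: a simply connected compact K\"ahler manifold whose holomorphic $2$-forms are the multiples of one symplectic form $\sigma$. We write $a(X)$ for its algebraic dimension and $f:X\dashrightarrow B$ for its algebraic reduction.

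The Beauville form $q$ has signature $(1,h^{1,1}-1)$ on $H^{1,1}(X,\bR)$ \cite{Be83}. One calls $NS(X)$ \emph{hyperbolic} if it contains a class of positive square, and \emph{elliptic} if it is negative definite. In the remaining, \emph{parabolic} case it is negative semi-definite with a kernel of rank one. By Huybrechts' criterion \cite{Hu99}, the hyperbolic case is exactly the projective one. Oguiso proposed the following (see \cite{COP}).

\begin{conjecture}\label{conj}
One has $a(X)\in\{0,n,2n\}$. If $a(X)=n$, the algebraic reduction can be chosen to be a holomorphic Lagrangian fibration onto a normal projective variety.
\end{conjecture}

We give a simpler proof of the main theorem of Campana, Oguiso and Peternell \cite[Theorem 1.4]{COP}. The terminology is recalled in (\ref{conv}).

\begin{theorem}\label{main}
Let $X$ be a hyperk\"ahler manifold of dimension $2n$.
\begin{enumerate}
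\item In the elliptic case, $a(X)=0$.
\item In the parabolic case, $a(X)\le n$.
\item In the parabolic case with $a(X)>0$, one of the following holds.
\begin{itemize}
\item[(i)] $a(X)=n$, and $f$ can be chosen holomorphic and Lagrangian, with $B$ normal and projective.
\item[(ii)] $a(X)<n$, the map $f$ is not almost holomorphic, and its very general fiber is isotypically semi-simple, hence of algebraic dimension $0$.
\end{itemize}
\item Conjecture \ref{conj} holds for $X$ if minimal models exist for all isotypically semi-simple compact K\"ahler manifolds $Y$ with $\dim Y\le 2n-1$, $a(Y)=\kappa(Y)=0$ and $K_Y$ effective.
\end{enumerate}
\end{theorem}

Part (4) contains \cite[Theorem 1.3]{COP}. Our proof is built on one identity, which comes from linear algebra on $H^2(X,\bQ)$.

\begin{theorem}\label{identity}
Let $NS(X)$ be parabolic, let $\ell$ span the kernel of $q$ on $NS(X)_\bQ$, and let $\omega$ be a K\"ahler class. Normalize so that $q(\ell,\omega)=q(\sigma,\bar\sigma)=1$. Then for every subvariety $Y\subset X$ of dimension $d$ and every $1\le j\le d$,
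$$\int_Y\ell^j\,\omega^{d-j}=\binom{d-j}{j}\int_Y(\sigma\bar\sigma)^j\,\omega^{d-2j},$$
where the right-hand side is $0$ if $2j>d$.
\end{theorem}

The argument of \cite{COP} shows that $\ell$ is nef by Huybrechts' description of the nef cone. It then applies Fujiki's relation, the semi-ampleness theorem of Kawamata, Nakayama and Fujino, and Matsushita's theorem on fibrations. The fibers are studied with relative algebraic reductions and Fujiki's structure theorem for Moishezon fibers. We use none of these results. The identity shows at once that $f$ is not almost holomorphic when $0<a(X)<n$. When $a(X)=n$, it supplies the inequalities of the Nakai--Moishezon criterion.

Two ideas are retained from \cite{COP}. One is the use of a maximal covering family together with Kodaira's projectivity criterion, which builds on \cite{Fu83}. The other is the way the minimal model enters in (4). We add an argument that the simple factors of the fiber are commensurable when monodromy permutes them, a case not treated separately in the 2008 version of \cite{COP}. For related uses of cycle spaces in the study of Lagrangian tori, see \cite{GLR13} and \cite{AC13}. Hodge groups were applied to projective Lagrangian fibrations in \cite{vGV16}; what matters here is that the Hodge group is \emph{not} reductive.

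Conjecture \ref{conj} itself now follows from the hyperk\"ahler SYZ conjecture, proved in the recent preprints \cite{EM26} and \cite{OAI26}. That route lies much deeper. For instance, \cite{EM26} uses the metric SYZ theorem of Li and Blum--Liu, the global Torelli theorem, and \cite{GLR13}, which in turn builds on \cite{COP}. We neither use nor reprove the unconditional statement.

Theorem \ref{identity} is proved in section 2, and parts (1) and (2) of Theorem \ref{main} in section 3. Part (3) is completed in sections 4 and 5. Section 6 gives (4), and records how the separate 4-dimensional result \cite[Theorem 1.2]{COP} follows from it and the known theory of K\"ahler threefolds.

\section{Subvarieties of parabolic hyperk\"ahler manifolds}

\begin{can}\label{conv}
(1) Varieties are irreducible reduced compact complex spaces. \emph{General} means outside a proper analytic subset, and \emph{very general} outside a countable union of such. A meromorphic fibration is \emph{almost holomorphic} if its general fiber avoids the indeterminacy locus.

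(2) A variety of dimension at least $2$ is \emph{simple} if its proper subvarieties of positive dimension do not cover it. Two varieties are \emph{commensurable} if a third one maps generically finitely onto both. A variety is \emph{isotypically semi-simple} if it is commensurable to a power of a simple one. It then has algebraic dimension $0$.

(3) As in \cite[Proposition 4.2]{COP}, a \emph{minimal model} of a manifold with $\kappa=0$ is a bimeromorphic normal K\"ahler variety whose canonical class is $\bQ$-Cartier and numerically trivial, i.e., zero in real cohomology.

(4) The form $q$ is non-degenerate and compatible with the Hodge decomposition, and $q(\sigma,\bar\sigma)>0$. There is a constant $c>0$ such that $q(\alpha,\beta)=c\int_X\alpha\beta(\sigma\bar\sigma)^{n-1}$ for all $(1,1)$-classes $\alpha,\beta$ \cite{Be83}.

(5) We often use that a symplectic form on $\bC^{2n}$ has rank at least $2(n-k)$ on a subspace of codimension $k$, with equality if the subspace is coisotropic.
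\end{can}

\begin{proof}[Proof of Theorem \ref{identity}]
Put $H=H^2(X,\bQ)$ and $T=NS(X)^\perp\subset H$. Then $T$ is the smallest rational subspace whose complexification contains $\sigma$, because the orthogonal complement of any such subspace lies in $NS(X)_\bQ$. The kernel of $q|_T$ is $T\cap NS(X)_\bQ=\bQ\ell$.

The form induced on $\bar T=T/\bQ\ell$ is negative definite on the real $(1,1)$-part, so it polarizes $\bar T$ up to sign. In particular $\bar T$ is a semi-simple Hodge structure. It is even irreducible: in any decomposition one summand contains $\sigma$, and this summand is all of $\bar T$ by the minimality of $T$.

Let $G$ be the Hodge group of $H$. This is the smallest algebraic $\bQ$-subgroup of $GL(H)$ containing the circle that acts on $H^{r,s}$ by $z^{r-s}$. It fixes every rational tensor fixed by the circle. Thus it fixes $q$, the elements of $NS(X)$, and the multilinear form
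$$(\alpha_1,\dots,\alpha_d)\longmapsto\int_Y\alpha_1\cdots\alpha_d .$$
The image of $G$ in $GL(\bar T)$ is the Hodge group of a polarized Hodge structure, so it is reductive \cite[Proposition 3.6]{De82}. But $G$ is not reductive. Otherwise $\bQ\ell$ would have a $G$-stable complement in $T$, whose complexification would contain $\sigma$, contradicting minimality. Hence
$$\mathfrak u=\ker\big(\operatorname{Lie}G\to\operatorname{End}\bar T\big)\ne0 .$$

Identify $\mathfrak{so}(H,q)$ with $\bigwedge^2H$ by $(u\wedge v)(\alpha)=q(\alpha,u)v-q(\alpha,v)u$. Since $\operatorname{Lie}G$ kills $NS(X)$, it lies in $\bigwedge^2T$. So $\mathfrak u$ lies in the kernel of $\bigwedge^2T\to\bigwedge^2\bar T$, which is $\ell\wedge T\simeq\bar T$. Being rational and $G$-stable, $\mathfrak u$ is a Hodge substructure. By irreducibility $\mathfrak u=\ell\wedge T$.

Consequently $\gamma=\exp(\ell\wedge\sigma)$ belongs to $G(\bC)$. We have $\gamma(\omega)=\omega+\sigma$ and $\gamma(\bar\sigma+\ell)=\bar\sigma$, whence
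$$\int_Y(\bar\sigma+\ell)^j\,\omega^{d-j}=\int_Y\bar\sigma^j\,(\omega+\sigma)^{d-j}.$$
Only the terms of type $(d,d)$ contribute, and they give the theorem.
\end{proof}

\begin{corollary}\label{pos}
In this situation $\int_Y\ell^j\omega^{d-j}\ge0$, with equality if and only if $\sigma^j$ vanishes on $Y_{\rm reg}$. In particular $\ell$ has degree $0$ on every curve, and the integral is positive whenever $d\ge n+j$. \qed
\end{corollary}

\section{The algebraic reduction and first results}

\begin{setup}\label{setup}
Assume $k=a(X)>0$, and take $B$ smooth and projective. Let $\pi:\tilde X\to X$ resolve $f$ by blow-ups with smooth centers over the indeterminacy locus. Let $F$ be a very general fiber of $\tilde f:\tilde X\to B$. It is a connected K\"ahler manifold of dimension $2n-k$.

Fix a very ample line bundle $A$ on $B$ and put $L=(\pi_*\tilde f^*A)^{**}$. Then
$$\pi^*L=\tilde f^*A+E,$$
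where $E\ge0$ has as its support the preimage of the indeterminacy locus. This is also the zero set of $\pi^*\sigma^n$. We set
$$\ell=c_1(L)=\pi_*\tilde f^*c_1(A),\qquad N=E|_F .$$
Thus $N$ represents $\pi^*\ell|_F$. As $|L|$ contains a non-zero divisor, $q(\ell,\omega)>0$ for K\"ahler classes $\omega$.

By the \emph{Hamiltonian fields} we mean the meromorphic vector fields $\sigma^{-1}(df^*u)$ with $u\in\bC(B)$, and their lifts to generically finite covers of $X$.
\end{setup}

The next lemma refines the computation in \cite[Theorem 3.1]{COP}. Its equality case is used in the spirit of \cite{Ma99} and \cite{Ve09}.

\begin{lemma}\label{poisson}
Let $X'\to\tilde X$ be a generically finite surjective holomorphic map from a compact manifold, and $p:X'\to X$ the induced map. Let $h:X'\to S$ be a holomorphic map to a compact manifold with K\"ahler form $\eta$. Then $q(p_*h^*\eta,\ell)\ge0$. If equality holds, $h$ is constant along the Hamiltonian fields.
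\end{lemma}

\begin{proof}
Let $E'$ and $\theta$ be the pull-backs to $X'$ of $E$ and of a K\"ahler form in $c_1(A)$. Omitting $p^*$, we have
$$c^{-1}q(p_*h^*\eta,\ell)=\int_{X'}h^*\eta\wedge\theta\wedge(\sigma\bar\sigma)^{n-1}+\int_{E'}h^*\eta\wedge(\sigma\bar\sigma)^{n-1}.$$
Both integrands are non-negative. If the first one vanishes, then $dz\wedge du\wedge\sigma^{n-1}=0$ for all local holomorphic functions $z$ and $u$ pulled back from $S$ and $B$. This says that the Hamiltonian field of $u$ kills $z$.
\end{proof}

\begin{proposition}\label{first}
Suppose that $k>0$ and that $NS(X)$ is not hyperbolic.
\begin{enumerate}
\item $NS(X)$ is parabolic, and $\ell$ spans the kernel of $q$ on $NS(X)_\bQ$.
\item $\pi(F)$ is coisotropic. Hence $k\le n$, and $\sigma|_F$ has generic rank $2(n-k)$.
\item If $k<n$, then $N\ne0$, so $f$ is not almost holomorphic.
\end{enumerate}
\end{proposition}

\begin{proof}
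The lemma, with $h=\tilde f$ and $\eta\in c_1(A)$, gives $q(\ell,\ell)\ge0$. As $q\le0$ on $NS(X)$ and $\ell\ne0$, equality holds and (1) follows. By the equality case the Hamiltonian fields are tangent to the fibers of $f$. At a general point they span the $\sigma$-orthogonal of the fiber, which proves (2). If $k<n$, then $\dim\pi(F)\ge n+1$, and Corollary \ref{pos} shows $\pi^*\ell|_F\ne0$.
\end{proof}

This proves parts (1) and (2) of Theorem \ref{main}. In the next two sections $NS(X)$ is parabolic.

\section{Holomorphic algebraic reductions}

We write $\sC(M)$ for the cycle space of a compact complex manifold $M$ \cite{Ba75}. We shall use the Nakai--Moishezon criterion: a $\bQ$-Cartier divisor $\Delta$ on a Moishezon variety is ample if $\Delta^{\dim V}\cdot V>0$ for all subvarieties $V$ of positive dimension (\cite{Mo66}, \cite[Theorem 3.11]{Ko90}).

\begin{theorem}\label{hol}
If $k=n$, then $f$ has a holomorphic Lagrangian model with normal projective base.
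\end{theorem}

\begin{proof}
The cycles $\pi(F)$ define a generically injective meromorphic map $B\dashrightarrow\sC(X)$. Let $C$ be the normalization of its image; it is a Moishezon variety. Let $Z$ be the normalized graph of the family over $C$, with projections
$$p:Z\to C,\qquad e:Z\to X.$$
The map $e$ is bimeromorphic and $(p,e)$ is finite. All fibers of $p$ are connected of pure dimension $n$. We show that $e$ is an isomorphism and that $C$ is projective.

\smallskip\noindent
(1) \emph{If $D\in|L|$, then $e^*D=p^*\Delta$ for a $\bQ$-Cartier divisor $\Delta$ on $C$.}

The general cycle is Lagrangian by Proposition \ref{first}. By Corollary \ref{pos}, the integral of $\ell\omega^{n-1}$ vanishes on it, hence on every cycle of the family. Being non-negative on each component, it vanishes on each component.

Now let $D'$ be an effective $\bQ$-Cartier divisor, defined near a fiber of $p$, with class $e^*\ell$. A component of that fiber either lies in $D'$ or is disjoint from it, since a proper intersection would have positive volume. By connectedness,
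$$D'\text{ contains the fiber or is disjoint from it.}\eqno(*)$$
In particular, every component of $e^*D$ maps onto a divisor of $C$. Let $v$ be a local equation of such a divisor at a general point. Take the largest $a\in\bQ$ for which $D'=e^*D-a\operatorname{div}(p^*v)$ is effective near the fiber over this point. Then $D'$ does not contain the whole fiber, so $D'=0$ there by $(*)$. Thus $e^*D=p^*\Delta$ over $C_{\rm reg}$, for a Weil $\bQ$-divisor $\Delta$.

Given any $z\in Z$, cut $Z$ by $n$ local functions to obtain a germ through $z$ that is finite and surjective over $(C,p(z))$, say of degree $m$. Restrict a local equation of $e^*D$ to this germ. Its norm is a holomorphic function on $(C,p(z))$ with divisor $m\Delta$. So $\Delta$ is $\bQ$-Cartier. As $p^{-1}(C_{\rm sing})$ contains no divisor, (1) follows.

\smallskip\noindent
(2) \emph{Positivity of $\Delta$.}

Let $V\subset C$ be a subvariety of dimension $j\ge1$, and let $Y$ be a component of $p^{-1}(V)$ of dimension $n+j$. If $Y_v$ is a general fiber of $Y\to V$, then
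$$\int_Ye^*(\ell^j\omega^n)=(\Delta^j\cdot V)\int_{Y_v}e^*\omega^n .$$
By Corollary \ref{pos} we get $\Delta^j\cdot V>0$, provided $Y$ can be chosen with $\dim e(Y)=n+j$.

This is possible when $V$ is a curve, because infinitely many $n$-cycles of the same volume cannot lie in one $n$-dimensional compact analytic set. So $\Delta$ is positive on all curves, and by (1) no curve is contracted by $e$. The fibers of $e$ are finite over $C$, hence Moishezon, and they contain no curves. Therefore $e$ is finite and bimeromorphic, so it is an isomorphism.

The proviso now holds for every $V$. Hence $\Delta$ is ample, and $p:X\to C$ is the required model.
\end{proof}

\section{The general fiber when $a(X)<n$}

A \emph{covering family} of a compact K\"ahler manifold $M$ is a subvariety $S\subset\sC(M)$ whose members $W_s$ cover $M$, the general one being reduced and irreducible. We put $S_x=\{s\in S: x\in W_s\}$. We need three classical facts.
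\begin{itemize}
\item[(a)] $\sC(M)$ has countably many components. Its irreducible closed analytic subsets are compact and bimeromorphic to K\"ahler manifolds \cite{Fu78}, \cite{Fu82}, \cite{Va89}.
\item[(b)] For a covering family and general $x\in M$, the components of $S_x$ are Moishezon \cite{Ca80}, \cite{Fu82}.
\item[(c)] Only finitely many prime divisors of a compact complex manifold dominate the base of its algebraic reduction \cite{FF79}.
\end{itemize}

\begin{theorem}\label{fiber}
If $0<k<n$, then $F$ is isotypically semi-simple.
\end{theorem}

\begin{proof}
Consider covering families of $\tilde X$ whose members lie in fibers of $\tilde f$ and have dimension $m<\dim F$; the family of points is one. Choose such a family $S$ with $m$ maximal. By (a), it has the following property.
\begin{itemize}
\item[$(\dagger)$] No subvariety $W\subset F$ with $m<\dim W<\dim F$ passes through a very general point of $F$.
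\end{itemize}
Replace $S$ by a smooth K\"ahler modification on which the natural map $S\to B$ is holomorphic.

\smallskip\noindent
(1) \emph{The map $\varphi:X\dashrightarrow\sC(S)$, $x\mapsto S_x$, is generically finite onto its image.}

Otherwise every holomorphic $2$-form on a smooth K\"ahler model of the image pulls back to a degenerate form on $X$, and so vanishes. By Kodaira's criterion this model is projective. Then $\varphi$ is constant on $F$, so some $W_s$ contains $F$, which is absurd.

\smallskip\noindent
(2) \emph{We have $m\le\dim F-2$, and $S_x$ is finite for general $x$.}

Suppose that the $W_s$ are divisors in the fibers. By (c), $S_x$ stays constant as $x$ moves in a general fiber of the algebraic reduction of $F$. By (1), $F$ is then Moishezon, hence projective. This is impossible, as the divisor $N\ne0$ has degree $0$ on all curves by Corollary \ref{pos}.

If $\dim S_x>0$, then by (b) there is a curve through a general point of $S_x$. The corresponding members sweep out a subvariety of dimension $m+1$ through $x$, contradicting $(\dagger)$.

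\smallskip\noindent
(3) \emph{$F$ is commensurable to a product of simple varieties.}

By (2) the graph of the family is generically finite over $X$. Let $p:X'\to X$ be its Galois closure, taken normal and finite over $X$, with group $\Gamma$. There are dominant meromorphic maps $h_1,\dots,h_\delta:X'\dashrightarrow S$ over $B$, permuted transitively by $\Gamma$, such that $S_{p(x)}=\{h_1(x),\dots,h_\delta(x)\}$ for general $x$.

For very general $x\in X'$, let $F'$ and $S_i$ be the components through $x$ and $h_i(x)$ of the fibers of $X'$ and $S$ over $B$. Then $\dim S_i=\dim F-m\ge2$. No proper subvariety of $S_i$ of positive dimension contains $h_i(x)$, since its members would sweep out a variety forbidden by $(\dagger)$. So $S_i$ is simple.

Let $U_i\subset T_x^*F'$ be the pull-back of the cotangent space of $S_i$, and put $U_J=\sum_{j\in J}U_j$. Call $J$ \emph{independent} if this sum is direct. By the last paragraph, $h_i$ maps the fiber component of $(h_j)_{j\in J}|_{F'}$ through $x$ either to a point or dominantly to $S_i$. Therefore
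$$U_i\subset U_J\quad\text{or}\quad U_i\cap U_J=0.\eqno(**)$$
The $U_i$ span $T_x^*F'$ by (1). So for a maximal independent set $J$, the map $F'\dashrightarrow\prod_{j\in J}S_j$ is dominant and generically finite. This proves (3).

\smallskip
Call $i$ and $j$ equivalent if $S_i$ and $S_j$ are commensurable for very general $x$. The group $\Gamma$ permutes the classes $I_1,\dots,I_r$ transitively. It remains to show that $r=1$.

\smallskip\noindent
(4) \emph{We have $p^*\sigma=\sigma_1+\dots+\sigma_r$, where $\Gamma$ permutes the $2$-forms $\sigma_a$ as it permutes the classes, and each $\sigma_a|_{F'}$ has generic rank $\rho=2(n-k)/r$.}

First, $T_x^*F'=\bigoplus_aU_{I_a}$. If not, choose a maximal independent subset in each class. Their union is dependent, and a minimal dependent subset $J$ of it contains two inequivalent indices $i,j$. With $J_0=J\setminus\{i,j\}$, property $(**)$ gives
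$$U_{J_0}\oplus U_i=U_{J_0}\oplus U_j.$$
Hence $(h_i,h_j)$ maps the fiber component of $(h_l)_{l\in J_0}|_{F'}$ through $x$ to a variety that is generically finite over both $S_i$ and $S_j$. This holds for all very general $x$, so $i$ and $j$ are equivalent, a contradiction.

Next, the morphism of Hodge structures $p_*h_1^*:H^2(S,\bQ)\to H^2(X,\bQ)$, defined on a resolution of $X'$, is non-zero on $H^{2,0}(S)$. Otherwise its image would lie in $NS(X)_\bQ$ and be orthogonal to $\ell$. By Lemma \ref{poisson}, $h_1$ and its conjugates would then be constant along the Hamiltonian fields. As $k>0$, this contradicts (1).

So $p^*\sigma=\sum_ih_i^*\tau$ for some holomorphic $2$-form $\tau$ on $S$. Put $\sigma_a=\sum_{i\in I_a}h_i^*\tau$. At $x$, the form $\sigma_a|_{F'}$ lies in $\bigwedge^2U_{I_a}$, so the ranks add up to the rank $2(n-k)$ of $\sigma|_F$. They are equal by transitivity.

\smallskip\noindent
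(5) \emph{We have $r=1$.}

The complement of an analytic set of codimension at least $2$ in $X$ is simply connected. Hence $\Gamma$ is generated by the elements $g$ that fix some prime divisor $R\subset X'$ pointwise. It suffices to show that such a $g$ preserves each class. Let $y\in R$ be general. Then $X'$ is smooth at $y$, and all $h_i$ and $\sigma_a$ are holomorphic there.

Suppose that $R$ dominates $B$. Let $S\to B'\to B$ be the Stein factorization. The maps $X'\dashrightarrow B'$ induced by $h_i$ and $h_i\circ g$ lift the same map to $B$. They agree at $y$, and $B'\to B$ is \'etale over the image of $y$, so they coincide. Thus $h_i$ and $h_i\circ g$ define the same variety $S_i$, and $g$ preserves the classes.

Suppose that $R$ does not dominate $B$. The foliation of $X$ by the fibers of $f$ is regular outside codimension $2$, hence at $p(y)$. Some non-zero function $f^*u$ vanishes on $p(R)$, and a local root of it is a coordinate $z_1$ that is constant on the leaves. Complete it to coordinates $z_1,\dots,z_{2n}$ in which the leaves are the level sets of $(z_1,\dots,z_k)$. A suitable root of $z_1$, together with $z_2,\dots,z_{2n}$, gives coordinates on $X'$ at $y$.

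Let $\Lambda\subset T_{X'}$ be spanned by $\partial/\partial z_{k+1},\dots,\partial/\partial z_{2n}$. By (4) and semicontinuity, each $\sigma_a$ has rank at most $\rho$ on $\Lambda_y$. Since $\Lambda_y\subset T_yR$, the forms $\sigma_a$ and $g^*\sigma_a$ agree on $\Lambda_y$. If $g$ moved a class, two summands of $p^*\sigma|_{\Lambda_y}$ would coincide, and so
$$\operatorname{rk}\,(p^*\sigma|_{\Lambda_y})\le(r-1)\rho<2(n-k).$$
But $dp$ maps $\Lambda_y$ isomorphically onto a subspace of codimension $k$ in $T_{p(y)}X$. This contradicts (\ref{conv})(5).
\end{proof}

Proposition \ref{first} and Theorems \ref{hol} and \ref{fiber} together prove Theorem \ref{main}(3).

\section{Minimal models and the 4-dimensional case}

\begin{proof}[Proof of Theorem \ref{main}(4)]
Let $0<k<2n$. Then $X$ is not projective, so $NS(X)$ is parabolic by Huybrechts' criterion and part (1). In view of part (3), we only have to exclude $k<n$.

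In that case $F$ is isotypically semi-simple, $a(F)=0$ and $N\ne0$. By adjunction, $\pi^*\sigma^n$ induces a section $\Omega$ of $K_F$ whose zero set is the support of $N$. Hence $\kappa(F)=0$, and by hypothesis $F$ has a minimal model $F_0$. Choose a projective resolution $\nu:\hat F\to F_0$ such that the induced map $\mu:\hat F\to F$ is holomorphic.

The divisor of $\Omega$ on the K\"ahler variety $F_0$ is effective and numerically trivial, so it is zero. As $\mu^*\Omega$ vanishes on the support of $\mu^*N$, this divisor is $\nu$-exceptional. By the negativity lemma, a non-zero effective exceptional divisor has negative degree on some contracted curve. But $\mu^*N$ has degree $0$ on every curve by Corollary \ref{pos}, a contradiction.
\end{proof}

\begin{corollary}[{\cite[Theorem 1.2]{COP}}]
Conjecture \ref{conj} is true for $n=2$.
\end{corollary}

\begin{proof}
Only $k=1$ has to be excluded, and then $F$ is a threefold. Every compact K\"ahler threefold with $\kappa=0$ has a minimal model with torsion canonical class. This follows from \cite{HP16} and the abundance theorem of \cite{CHP16}, whose proof was completed in \cite{DO} and \cite{GP}. So the preceding argument applies.
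\end{proof}

This corollary quotes the minimal model theory of K\"ahler threefolds, whereas \cite{COP} reduces to projective threefolds by a deformation argument. The proof of Theorem \ref{main} uses neither.

\end{document}
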